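\documentclass[onecolumn,nofootinbib,12pt]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\TT}{\mathrm{TT}}

\begin{document}
\title{Gravitational Squeezing of Light between Real Mirrors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the Kerr effect that gravitons induce in an optical cavity whose mirrors and supports form an arbitrary elastic body. The Kerr rate, which governs the squeezing of the light and its revivals, is obtained without cut-offs. We then prove that heavy or stiff mirrors cannot isolate it in a single mode. For beams of any geometry it is at most $76\,\Lambda\Phi v^2$ times the Kerr rate due to radiation pressure. Here $\Phi$ is the depth of the Newtonian potential of the apparatus, $v$ is its speed of sound and $\Lambda$ is a logarithm of the aspect ratio of the mode. The bound is attained up to a constant, and holds with $\Lambda^2$ for any Maxwell mode. Two modes can evade it. In geometrical optics, a pentagon and a pentagram of light push five shared mirrors identically, and their interference collapses and revives at a purely gravitational rate that is independent of the material.
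\end{abstract}

\maketitle

Light stored in a cavity gravitates. If the metric is an operator, it acts back on the light as a Kerr medium would. Building on \cite{Pang}, Guerreiro showed that the graviton vacuum then squeezes a coherent state, and proposed revivals of this squeezing as a signature of quantum gravity \cite{Guerreiro}. That calculation cuts off the sum over gravitons at the Hubble and Planck scales. It also discards the motion of the mirrors, which produces a Kerr effect of its own, by taking them to be very massive. In this letter we remove the cut-offs and ask whether the second step is possible.

Much of the later work concerns squeezed gravitational waves \cite{PWZ}, whose nonclassical features turn out to be suppressed by the efficiency of the detector \cite{CDR,Bao,Miyauchi}. For the vacuum, finite noise spectra of interferometers are now available \cite{CKS,Freidel}. The work closest to ours is by Mehdi, Hope and Haine \cite{MHH}, who derived a finite gravitational Kerr coefficient for a ring cavity from the stress of the light alone. They suggested reducing the effect of radiation pressure by anchoring the mirrors to the Earth. On the other hand, Dyson estimated that a pair of free or clamped mirrors able to resolve a single graviton would collapse to a black hole \cite{Dyson}, and other particular detectors have been examined in the same spirit \cite{Rothman}. We know of no bound on the gravitational Kerr effect that covers arbitrary shapes and materials.

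We first solve the problem with the stresses in the walls included, as is known to be necessary for confined radiation \cite{Misner}. We then prove our main result, eq.~\eqref{main}, which limits the graviton Kerr effect of any single-mode cavity in terms of its mechanical Kerr effect. It shows that the massive-mirror limit of \cite{Guerreiro} does not exist for a weakly gravitating apparatus with a mode of reasonable proportions, and that anchoring to the Earth falls short by at least eleven orders of magnitude. Finally, we give a two-mode experiment with coherent states from which the mirrors drop out.

\section{Hamiltonian}

We set $\hbar=c=1$. Consider a mode of frequency $\omega$ in an evacuated cavity with perfectly reflecting walls. Let $u(\bm x)$ and $T_{ij}(\bm x)$ be its time-averaged energy density and stress per photon,
\begin{equation}
T=u\,\mathbb{I}-\overline{\bm E\otimes\bm E+\bm B\otimes\bm B},\qquad \operatorname{tr}T=u,\qquad \int u\,d^3x=\omega .
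\label{maxwell}
\end{equation}
We call the mode \textit{ray-like} if $T$ is a positive semidefinite matrix at every point. This holds for any collection of beams once their fringes are averaged over, since a ray along $\hat{\bm m}$ has $T=u\,\hat{\bm m}\otimes\hat{\bm m}$. Let $\ell$ be the diameter of the region occupied by the light, and define
\begin{equation}
V=\frac{\omega^2}{\int u^2\,d^3x},\qquad \Lambda=\ln\frac{4\ell^3}{V}.
\end{equation}
We assume that the mode volume $V$ is nonzero. It cannot exceed the occupied volume, which is at most $\pi\ell^3/6$, so $\Lambda>2$.

The mirrors and everything attached to them form an initially unstressed elastic body of finite extent. It has bounded density $\rho(\bm x)$ and a nonnegative elastic tensor $C(\bm x)$. It may be inhomogeneous, anisotropic or made of disconnected pieces. Only two of its properties will matter. One is the depth of its Newtonian potential and the other is the largest bulk sound speed $v$:
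\begin{equation}
\Phi=\sup_{\bm x}\,G\!\int\frac{\rho(\bm y)\,d^3y}{|\bm x-\bm y|},\qquad
(\bm a\otimes\bm b):C:(\bm a\otimes\bm b)\le\rho v^2
\label{material}
\end{equation}
for all unit vectors $\bm a,\bm b$. A colon denotes contraction of two indices.

The gravitons are carried by the gauge-invariant transverse traceless (TT) part $h_{ij}$ of the metric \cite{Flanagan}. If $\bm\xi$ is the displacement of the body, the proper strain is
\begin{equation}
e_{ij}=\tfrac12(\partial_i\xi_j+\partial_j\xi_i)+\tfrac12h_{ij},
\end{equation}
as in the theory of elastic antennas \cite{Dyson69}. A change of coordinates turns the displaced cavity into the original one with spatial metric $\delta_{ij}+2e_{ij}$. The frequency of the mode therefore shifts by $-\int T:e$. This does not depend on how $\bm\xi$ is continued into the vacuum, where $\nabla\cdot T=0$. The Hamiltonian is
\begin{equation}
H=\omega\,a^\dagger a-a^\dagger a\,X+H_0,\qquad X=\int T:e\;d^3x ,
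\label{H}
\end{equation}
where $H_0$ is obtained by quantizing
\begin{equation}
L_0=\frac12\int\left(\rho\,\dot{\bm\xi}^{\,2}-e:C:e\right)d^3x+\frac{1}{64\pi G}\int\left(|\dot h|^2-|\nabla h|^2\right)d^3x .
\end{equation}
As in \cite{Guerreiro}, we keep the coupling that is linear in the strain and diagonal in photon number. The model of that reference follows, up to normalization, on dropping the body and shrinking $T$ to a point.

The other components of the metric are fixed by constraints. They give instantaneous forces, such as the Newtonian attraction between displaced mirrors, which add to the Kerr rate at first order in $G$. They are not part of the graviton contribution, and we will say when we include them.

\section{Vacuum state}

Since $H_0$ is quadratic, commutators of $X$ at different times are numbers, and the evolution is known exactly \cite{Bose}. In the interaction picture,
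\begin{equation}
\mathcal U(t)=e^{i\Theta(t)a^\dagger a}\,e^{iF(t)(a^\dagger a)^2},\qquad \Theta=\int_0^tX(t')\,dt',
\label{U}
\end{equation}
\begin{equation}
F(t)=\frac i2\int_0^t\!dt_1\int_0^{t_1}\!dt_2\,[X(t_1),X(t_2)] .
\end{equation}
The Kerr phase $F$ is responsible for the squeezing and its revivals. It has the same value in the vacuum and in every other state of the gravitons, so squeezed gravitational waves cannot enhance it.

A normal mode of frequency $\Omega$ that enters $X$ as $g(b+b^\dagger)$ contributes $g^2(\Omega t-\sin\Omega t)/\Omega^2$ to $F$. Averaging over an exponentially distributed storage time of mean $1/\nu$ gives
\begin{equation}
\bar F=\nu\int_0^\infty e^{-\nu t}F(t)\,dt=\frac{R(\nu)}{2\nu},\qquad R(\nu)=\sum\frac{2g^2\Omega}{\Omega^2+\nu^2}.
\end{equation}
The long-time Kerr rate is $\chi=\lim F/t=R(0)/2$. The sum is the response of a harmonic system to the load $T$ at imaginary frequency, and so has the variational form
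\begin{equation}
R(\nu)=\sup_{\bm\xi,h}\left\{\int\left(2T:e-e:C:e-\nu^2\rho\,\bm\xi^2\right)d^3x-Q[h]\right\},
\label{var}
\end{equation}
with $Q[h]=(32\pi G)^{-1}\int(|\nabla h|^2+\nu^2|h|^2)\,d^3x$.

Let $R_0$ be the same supremum with $h=0$, and let $\bar F_0$ and $\chi_0$ be the corresponding mechanical Kerr phase and rate. We assume $R_0<\infty$, which for free mirrors requires $\nu>0$. Let $e_0$ be the maximizing strain. Then $\sigma=-C:e_0$ is the stress with which the body resists one photon, and $\tau=T+\sigma$ is the total stress. We show in Appendix~\ref{appB} that
\begin{equation}
\frac{R_g}{1+4\Phi v^2}\le R-R_0\le R_g,\qquad
R_g=8\pi G\int\frac{d^3k}{(2\pi)^3}\,\frac{|\tau^{\TT}(\bm k)|^2}{k^2+\nu^2}.
\label{Rg}
\end{equation}
Within the model \eqref{H} this holds to all orders in $G$. The graviton Kerr rate is thus $\chi_g=R_g(0)/2$, up to a relative correction of at most $4\Phi v^2$. The integral converges at both ends, because the apparatus has finite size and the light has finite width.

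As an example, take a beam of length $L$ and intensity profile $e^{-2r^2/w^2}$ on the axis of a thin tubular spacer of radius $b$, with $w\ll b\ll L$. Away from the ends only $\tau_{zz}$ is nonzero. It consists of a pressure of total force $\omega/L$ in the beam and an equal tension in the tube, and $|\tau^{\TT}|^2=|\tau_{zz}|^2/2$. Eq.~\eqref{Rg} reduces to a two-dimensional Coulomb energy,
\begin{equation}
\chi_g\simeq\frac{G\omega^2}{L}\left(\ln\frac bw+\frac{\gamma_E}{2}\right),
\label{tube}
\end{equation}
where $\gamma_E$ is Euler's constant. The cut-off estimate $F\simeq\omega^2t/E_{\rm pl}$ of \cite{Guerreiro} has the Planck length in place of $L$. For 1064~nm light with $L=1$~m, $b=5$~cm and $w=0.5$~mm, we find $\chi_g\approx10^{-47}\,{\rm s}^{-1}$. A spacer of spring constant $k_s=10^8$~N/m gives $\chi_0=\omega^2/(2k_sL^2)\approx10^{-12}\,{\rm s}^{-1}$.

\section{Massive mirrors}

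One might hope to close this gap with a better design. Our main result is that, for every mode, every body and every storage time,
\begin{equation}
0\le\frac{\bar F-\bar F_0}{\bar F_0}\le\Phi\left(4v^2+\frac{\nu^2\ell^2}{3}\right)\times
\begin{cases}19\,\Lambda&\text{for ray-like modes},\\[2pt] 33\,\Lambda^2&\text{for any mode \eqref{maxwell}}.\end{cases}
\label{main}
\end{equation}
At $\nu=0$ the same inequality bounds $(\chi-\chi_0)/\chi_0$. The size of the body does not appear.

The proof is in Appendix~\ref{appC}, and its idea is the following. Cut the apparatus with a plane. The light pushes the two halves apart, and the material must resist through its stiffness or its inertia. Both are limited by the available mass, whose average over planes is the Newtonian potential. This gives a lower bound on $R_0$. The coupling to gravitons is instead controlled by the optical energy lying in the plane. Energy and force are comparable except for rays that graze the plane, and these account for the logarithm.

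Causality requires $v\le1$. For storage times longer than $\ell$, a ray-like mode can therefore have a graviton Kerr phase as large as the mechanical one only if $\Phi\ge1/(83\Lambda)$. This is a precise counterpart of Dyson's estimate \cite{Dyson}. In the example above, $\Phi\approx2\times10^{-26}$, $v^2\approx4\times10^{-10}$ and $\Lambda\approx15$, so no design with these parameters can exceed $\chi_g/\chi_0\approx10^{-32}$. Since $\chi_0$ scales inversely with $C$, subtracting it would require knowing the elastic constants to this relative accuracy.

The bound cannot be improved for ray-like modes, apart from its constant. In Appendix~\ref{appD} we construct Fabry-P\'erot cavities of arbitrarily large $L/w$ for which
\begin{equation}
\frac{\chi-\chi_0}{\chi_0}\ge c\,\Lambda\Phi v^2,
\label{sharp}
\end{equation}
with $c>0$ independent of all parameters. The ratio is thus not limited by compactness alone, although exploiting this would take an aspect ratio exponentially large in $1/\Phi v^2$. We do not know whether the second power of $\Lambda$ is needed for general modes.

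The proof also covers the photon-photon interaction of \cite{MHH}, which includes the constrained components of the metric. For a ray-like mode it gives
\begin{equation}
G\iint\frac{u(\bm x)u(\bm y)}{|\bm x-\bm y|}\,d^3x\,d^3y\le13\,\Lambda\Phi\beta^2R_0,\qquad \beta^2\equiv4v^2+\frac{\nu^2\ell^2}{3}.
\label{uu}
\end{equation}
Two rays interact with $(1-\hat{\bm m}\cdot\hat{\bm m}')^2\le4$ times the kernel on the left. The photon-photon Kerr phase is therefore at most $104\,\Lambda\Phi\beta^2\bar F_0$. The cavity of \cite{MHH} has $\ell=10$~km, $1/\nu\approx30$~ms and $\Lambda\approx26$. Taking the whole Earth as the elastic body, with $\Phi<1.5\times10^{-9}$ and $v<20$~km/s, this ratio is below $10^{-11}$.

\section{Two modes}

Eq.~\eqref{main} relies on the energy density of a mode being positive. The difference of two modes is not so restricted. Take two modes of equal frequency, and write
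\begin{equation}
N=a_1^\dagger a_1+a_2^\dagger a_2,\qquad D=a_1^\dagger a_1-a_2^\dagger a_2,\qquad S=\tfrac12(T_1-T_2).
\end{equation}
The coupling becomes $-N\int\frac12(T_1+T_2):e-D\int S:e$. Suppose that the modes exert identical forces on the walls. Then $\nabla\cdot S=0$ everywhere, and an integration by parts gives
\begin{equation}
\int S:e\;d^3x=\frac12\int S:h\;d^3x .
\end{equation}
The body, however light or soft, has dropped out of the coupling to $D$. Cancelling mirror motion between several light paths is the principle of Synge's five-point curvature detector \cite{Synge} and of displacement-noise-free interferometry \cite{Kawamura}. Here we use it to cancel the forces that the light exerts.

Such modes exist in geometrical optics. Place five small flat mirrors at equal intervals on a circle of radius $r_0$, facing its centre. Let mode 1 run around the pentagon and mode 2 around the pentagram. We take them to be orthogonally polarized standing waves, with the degeneracy of each ring lifted by weak backscattering. Their path lengths are
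\begin{equation}
L_j=10\,r_0\sin(j\pi/5),\qquad j=1,2 .
\end{equation}
A photon carries a momentum flux $\omega/L_j$ along its path. It pushes each mirror outwards with the force
\begin{equation}
2\,\frac{\omega}{L_j}\sin\frac{j\pi}{5}=\frac{\omega}{5r_0},
\end{equation}
which is the same for both modes. If both beams have the same symmetric footprint, of width $w$, on each mirror, then $\nabla\cdot S=0$.

Eq.~\eqref{Rg} now applies with $R_0=0$ and $\tau=S$. All rays are parallel to one plane, so $S(\bm k)$ is a $2\times2$ matrix that annihilates the projection of $\bm k$ on that plane. It therefore has rank at most one and is transverse to $\bm k$. With $\delta=\operatorname{tr}S=(u_1-u_2)/2$, this gives $|S(\bm k)|^2=|\delta(\bm k)|^2$ and $|S^{\TT}(\bm k)|^2=|\delta(\bm k)|^2/2$. The graviton contribution to the coefficient of $D^2$ is
\begin{equation}
\chi_g^S=\frac G2\iint\frac{\delta(\bm x)\delta(\bm y)}{|\bm x-\bm y|}\,d^3x\,d^3y .
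\end{equation}
Because $S$ is conserved by itself, the constrained components are also easy to include. A static, conserved and traceless source has energy $-G\iint T^{\mu\nu}T_{\mu\nu}/|\bm x-\bm y|$ \cite{Feynman}. Here the numerator is $D^2(\delta\,\delta+S:S)$, so the full rate at first order in $G$ is exactly four times the graviton part. Each segment of length $l$ and flux $f$ has $\iint uu/|\bm x-\bm y|=2f^2l\ln(l/w)+O(f^2l)$, and the crossings give no logarithm. Hence
\begin{equation}
\chi^S=4\chi_g^S=G\omega^2\left(\frac1{L_1}+\frac1{L_2}\right)\left(\ln\frac{r_0}{w}+O(1)\right).
\label{chiS}
\end{equation}
No property of the material appears.

To observe this interaction, prepare both modes in the same coherent state, interfere them after a time $t$, and count the photons at both outputs. Sort the runs by the total count $N$. The term $D^2$ is the one-axis twisting that generates spin squeezing \cite{Kitagawa}. We show in Appendix~\ref{appE} that the fringe visibility is
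\begin{equation}
\mathcal V_N(t)=\mathcal V_1(t)\,\bigl|\cos4F_S(t)\bigr|^{N-1},\qquad F_S=\chi^St+O(G\omega^2),
\label{vis}
\end{equation}
for any initial state of the gravitons and the mirrors. In the graviton vacuum $\mathcal V_1=1-O(G\omega^2)$ at all times, to first order in $G$. The fringes collapse, and then revive at $t=\pi/4\chi^S$. A classical metric whose statistics do not depend on the photon numbers of the individual run gives only a random relative phase, and hence $\mathcal V_N=\mathcal V_1$. This includes stochastic backgrounds and metrics sourced by mean values. For 1064~nm light with $r_0=1$~m and $w=0.5$~mm, the first revival occurs after about $10^{47}$~s.

Diffraction will prevent the two footprints from matching exactly. Suppose that only the force and torque on each mirror agree. The remaining load is then balanced within each mirror. For homogeneous isotropic mirrors of fixed shape and size proportional to $w$, scaling gives $\chi_0^S\lesssim(\omega/r_0)^2/(\rho v^2w)$, while $\Phi\sim G\rho w^2$ if the frame is light. Thus
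\begin{equation}
\frac{\chi_g^S}{\chi_0^S}\gtrsim\Phi v^2\,\frac{r_0}{w}\ln\frac{r_0}{w}.
\end{equation}
This exceeds the single-mode limit by a factor of order $r_0/w$, which grows as $\sqrt{\omega r_0}$ for diffraction-limited beams.

\section{Conclusion}

We have obtained the graviton-induced Kerr effect of a cavity with elastic walls, with no cut-off. For a single mode it is limited by eq.~\eqref{main} to a fraction of the mechanical effect, whatever the geometry or material, and for beams this limit is sharp up to a constant. A single-mode revival in a laboratory cavity would therefore be a revival caused by the mirrors. Two modes that load the mirrors equally escape the limit, and show revivals at the material-independent rate \eqref{chiS}.

These results hold for linear elasticity and linear optomechanical coupling. Optical nonlinearities of the coatings and of the electrodynamic vacuum are further backgrounds, and the revival times are far longer than the age of the Universe. The two-mode signal would exclude the classical metrics described above, but would not by itself distinguish graviton exchange from a direct interaction between photons.

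\appendix

\section{Slicing by planes}
\label{appA}

For a unit vector $\bm n$, let $\check f(\bm n,p)=\int f(\bm x)\,\delta(p-\bm n\cdot\bm x)\,d^3x$ be the integral of $f$ over a plane. Write $\|\check f\|^2=\int d\Omega_{\bm n}\int dp\,|\check f|^2$. Averaging fluxes over planes in this way is reminiscent of the bilinear virial identities of \cite{Planchon}. Since $\int d\Omega_{\bm n}\,\delta(\bm n\cdot\bm z)=2\pi/|\bm z|$,
\begin{equation}
\int d\Omega_{\bm n}\int dp\;\check f\,\check g=2\pi\iint\frac{f(\bm x)g(\bm y)}{|\bm x-\bm y|}\,d^3x\,d^3y .
\label{radon}
\end{equation}
The Fourier transform of $\check\tau$ in $p$ is $\tau(k\bm n)$. Plancherel's theorem then gives
\begin{equation}
8\pi G\int\frac{d^3k}{(2\pi)^3}\frac{|\tau^{\TT}(\bm k)|^2}{k^2}=\frac G\pi\,\|\check\tau^{\TT}\|^2 ,
\label{planch}
\end{equation}
where $\check\tau^{\TT}$ is the traceless part of the projection of $\check\tau$ onto the plane.

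Let $e'$ be any strain field, and put $q=e':C:e'$ and $W=\int q$. By \eqref{radon} and \eqref{material},
\begin{equation}
\int d\Omega_{\bm n}\int dp\;\check\rho\,\check q\le\frac{2\pi\Phi}{G}\,W .
\label{rhoq}
\end{equation}
A TT tensor of unit norm can be written as $A=(\bm a\otimes\bm b+\bm b\otimes\bm a)/\sqrt2$ with $\bm a,\bm b$ orthonormal. Hence $A:C:A\le2\rho v^2$, and $|A:C:e'|\le v\sqrt{2\rho q}$. For $\sigma'=C:e'$, the Cauchy-Schwarz inequality on each plane gives $|\check\sigma'^{\TT}|^2\le2v^2\check\rho\,\check q$. Therefore
\begin{equation}
\frac G\pi\,\|\check\sigma'^{\TT}\|^2\le4\Phi v^2\,W .
\label{wall}
\end{equation}

\section{Derivation of the graviton contribution}
\label{appB}

The supremum in \eqref{var} runs over compactly supported Lipschitz $\bm\xi$. Since $R_0<\infty$, the Riesz theorem provides a maximizer $(\bm\xi_0,e_0)$ for $h=0$ in the completion under the energy norm. It satisfies, for every test field $\bm\zeta$,
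\begin{equation}
\int T:\nabla\bm\zeta=\int e_0:C:\nabla\bm\zeta+\nu^2\int\rho\,\bm\xi_0\cdot\bm\zeta .
\label{balance}
\end{equation}
Moreover $R_0=W+K$, with $W=\int e_0:C:e_0$ and $K=\nu^2\int\rho\,\bm\xi_0^2$. Using \eqref{balance} with $\bm\zeta=\bm\xi$, the expression in braces in \eqref{var} equals
\begin{equation}
R_0+\int\tau:h-Q[h]-\int(e-e_0):C:(e-e_0)-\nu^2\int\rho\,|\bm\xi-\bm\xi_0|^2 .
\end{equation}
Dropping the last two terms and maximizing over $h$ gives $R\le R_0+R_g$.

For the lower bound let $\bm\xi\to\bm\xi_0$. The last two terms tend to $-W'$, where $W'=\int e':C:e'$ with $e'=h/2$. For $\sigma'=C:e'$ we have $2W'=\int\sigma':h$. The Cauchy-Schwarz inequality in $\bm k$, followed by \eqref{planch} and \eqref{wall}, gives
\begin{equation}
4W'^2\le\frac{4G}{\pi}\|\check\sigma'^{\TT}\|^2\,Q[h]\le16\,\Phi v^2\,W'Q[h].
\end{equation}
Thus $W'\le4\Phi v^2Q[h]$. Maximizing $\int\tau:h-(1+4\Phi v^2)Q[h]$ completes the proof of \eqref{Rg}. No positivity of $T$ was used.

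\section{Derivation of the single-mode bound}
\label{appC}

Let $P(\bm n,p)=\bm n\cdot\check T\cdot\bm n$ be the normal force that the light exerts across a plane. We bound $P$ by $R_0$, then $\check u$ by $P$, and finally $R_g$ by $\check u$.

\textit{Force balance.} Fix $\bm n$. The function $P(\bm n,\cdot)$ is supported in an interval of length $\ell$. Let $\psi(p)$ be smooth and supported in that interval, with $\int\psi^2dp=1$. It has a primitive $\Psi$ with $|\Psi|\le\frac12\int|\psi|\le\sqrt\ell/2$.

Choose a point in the light. Let $\eta$ equal one within a distance $\ell$ of that point and fall linearly to zero at distance $2\ell$. The mass $M$ within distance $2\ell$ obeys $GM\le2\ell\Phi$, so $|\Psi|\sqrt M\le\ell\sqrt{\Phi/2G}$.

Insert $\bm\zeta=\bm n\,\Psi(\bm n\cdot\bm x)\,\eta(\bm x)$ in \eqref{balance}. The left side is $\int P\psi\,dp$. On the right, the gradient of $\bm\zeta$ has the two terms $\psi\eta\,\bm n\otimes\bm n$ and $\Psi\,\bm n\otimes\nabla\eta$, with $|\nabla\eta|\le1/\ell$. Apply \eqref{material} and the Cauchy-Schwarz inequality to these and to the inertial term, and take the supremum over $\psi$. The result is
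\begin{equation}
\left(\int P^2dp\right)^{1/2}\le v\left(\int\check\rho\,\check q\,dp\right)^{1/2}+\sqrt{\frac{\Phi}{2G}}\left(v\sqrt W+\nu\ell\sqrt{K_{\bm n}}\right),
\end{equation}
where $q=e_0:C:e_0$ and $K_{\bm n}=\nu^2\int\rho\,(\bm\xi_0\cdot\bm n)^2$. Now take the $L^2$ norm over $\bm n$, using \eqref{rhoq} and $\int K_{\bm n}\,d\Omega_{\bm n}=4\pi K/3$. This gives $\|P\|\le\sqrt{2\pi\Phi/G}\,\bigl(2v\sqrt W+\nu\ell\sqrt{K/3}\bigr)$, and so
\begin{equation}
\frac G\pi\,\|P\|^2\le2\,\Phi\beta^2R_0 .
\label{P}
\end{equation}

\textit{Energy and force.} The average of $\int P\,dp$ over $\bm n$ is $\omega/3$. Two applications of the Cauchy-Schwarz inequality give
\begin{equation}
\|P\|^2\ge\frac{4\pi\omega^2}{9\ell}.
\label{virial}
\end{equation}
Let $g_\epsilon(p)=e^{-p^2/2\epsilon^2}/\sqrt{2\pi}\epsilon$, and define the energy at scale $\epsilon$ by
\begin{equation}
E_\epsilon=\iint u(\bm x)u(\bm y)\,g_\epsilon(|\bm x-\bm y|)\,d^3x\,d^3y .
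\end{equation}
Since $\int_0^\infty g_\epsilon(r)\,d\epsilon/\epsilon=1/2r$, eq.~\eqref{radon} gives $\|\check u\|^2=4\pi\int_0^\infty E_\epsilon\,d\epsilon/\epsilon$.

For $\epsilon>\ell$ we use $E_\epsilon\le\omega^2/\sqrt{2\pi}\epsilon$. For $\epsilon<\epsilon_0=\sqrt{V/4\ell}$ we use Young's inequality, $E_\epsilon\le2\pi\epsilon^2\omega^2/V$. Together these ranges contribute at most $4\pi(\pi/4+1/\sqrt{2\pi})\,\omega^2/\ell$, which is less than $11\|P\|^2$ by \eqref{virial}. The range between them has logarithmic length $\Lambda/2$. Therefore
\begin{equation}
\|\check u\|^2\le2\pi\Lambda\sup_\epsilon E_\epsilon+11\,\|P\|^2 .
\label{scales}
\end{equation}

Suppose first that the mode is ray-like, so that $T_{nn}=\bm n\cdot T\cdot\bm n\ge0$. Convolution with $g_\epsilon$ does not increase the $L^2$ norm, and $g_\epsilon(\bm n\cdot\bm z)\ge g_\epsilon(|\bm z|)$. Hence
\begin{align}
\|P\|^2&\ge\iint d^3x\,d^3y\int d\Omega_{\bm n}\,T_{nn}(\bm x)T_{nn}(\bm y)\,g_\epsilon\bigl(\bm n\cdot(\bm x-\bm y)\bigr)\nonumber\\
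&\ge\frac{4\pi}{15}\iint\bigl[u(\bm x)u(\bm y)+2T(\bm x):T(\bm y)\bigr]g_\epsilon(|\bm x-\bm y|)\,d^3x\,d^3y\ge\frac{4\pi}{15}E_\epsilon .
\end{align}
With \eqref{scales} and $\Lambda>2$ we obtain
\begin{equation}
\|\check u\|^2\le\left(\tfrac{15}{2}\Lambda+11\right)\|P\|^2\le13\,\Lambda\|P\|^2 .
\label{ray}
\end{equation}
Eq.~\eqref{uu} follows from this, \eqref{radon} and \eqref{P}.

For a general mode, consider the tensor $A(\bm z)=\int d\Omega_{\bm n}\,\bm n\otimes\bm n\,g_\epsilon(\bm n\cdot\bm z)$. Let $\mu=\bm n\cdot\hat{\bm z}$. Its eigenvalues along and across $\bm z$ obey
\begin{equation}
A_\parallel\ge\frac{4\pi}{3}g_\epsilon(|\bm z|),\qquad A_\perp-A_\parallel=\frac12\int d\Omega_{\bm n}\,(1-3\mu^2)\,g_\epsilon(\mu|\bm z|)\ge0 .
\end{equation}
The second inequality holds because $1-3\mu^2$ has zero mean and both factors decrease with $|\mu|$. By \eqref{maxwell}, $\hat{\bm z}\cdot T\cdot\hat{\bm z}\le u$, so $T:A\ge A_\parallel u$. It follows that
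\begin{equation}
\frac{4\pi}{3}E_\epsilon\le\iint u(\bm y)\,T(\bm x):A(\bm x-\bm y)\,d^3x\,d^3y=\int d\Omega_{\bm n}\int dp\;\check u\,(g_\epsilon*P)\le\|\check u\|\,\|P\| .
\end{equation}
Then \eqref{scales} reads $\|\check u\|^2\le\frac32\Lambda\|\check u\|\|P\|+11\|P\|^2$. For $\Lambda>2$ this implies
\begin{equation}
\|\check u\|\le2.6\,\Lambda\|P\| .
\label{gen}
\end{equation}

\textit{Graviton coupling.} The TT part of a positive semidefinite matrix of trace $x$ has norm at most $x/\sqrt2$. Thus $|\check T^{\TT}|\le\check u/\sqrt2$ for a ray-like mode. For a general mode we apply the same fact to the last term of $T$ in \eqref{maxwell}, whose trace is $2u$, and get $|\check T^{\TT}|\le\sqrt2\,\check u$. By \eqref{planch},
\begin{equation}
R_g\le\frac G\pi\left(\|\check T^{\TT}\|+\|\check\sigma^{\TT}\|\right)^2 .
\end{equation}
Eq.~\eqref{wall} gives $(G/\pi)\|\check\sigma^{\TT}\|^2\le\Phi\beta^2R_0$. Combining \eqref{P} with \eqref{ray} or \eqref{gen}, we find that $R_g/\Phi\beta^2R_0$ is at most
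\begin{equation}
\bigl(\sqrt{13\Lambda}+1\bigr)^2\le19\,\Lambda\qquad\text{or}\qquad(5.2\,\Lambda+1)^2\le33\,\Lambda^2,
\end{equation}
respectively. Together with \eqref{Rg}, this proves \eqref{main}.

\section{Cavities that attain the bound}
\label{appD}

Take a cube of side $3L$ with a concentric cubical hole of side $L$. A uniform beam of radius $w\ll L$ joins the centres of two opposite inner faces, and pushes each with the force $f=\omega/L$. Choose
\begin{equation}
\rho=\rho_0\left(\frac{L}{r+w}\right)^{3/2},\qquad e:C:e=\rho v^2\,e:e,
\end{equation}
where $r$ is the distance to the centre of the nearer spot. Then $\Phi\lesssim G\rho_0L^2$. Here and below, the implied constants are absolute.

By the Cauchy-Schwarz inequality, $R_0(0)\le\int|\sigma'|^2/\rho v^2$ for any stress $\sigma'$ that balances the load. A normal point force $f$ on a half-space is balanced by Boussinesq's radial stress $(3f/2\pi)\cos\theta\;\hat{\bm r}\otimes\hat{\bm r}/r^2$. Averaged over a spot, this stress is $O(f/(r+w)^2)$. Cut it off smoothly between $r=L/4$ and $L/2$.

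What remains is a body force of size $O(f/L^3)$ with no net force or torque. By Korn's inequality on a domain of fixed shape, it is balanced by a stress whose square integrates to $O(f^2/L)$. Therefore
\begin{equation}
R_0(0)\lesssim\frac{f^2}{\rho_0v^2}\left(\frac1{L^{3/2}}\int_0^L\frac{r^2\,dr}{(r+w)^{5/2}}+\frac1L\right)\lesssim\frac{f^2}{\rho_0v^2L},
\end{equation}
so that $\Phi v^2R_0\lesssim G\omega^2/L$. By \eqref{wall}, the stress in the walls has $(G/\pi)\|\check\sigma^{\TT}\|^2\lesssim G\omega^2/L$.

For the beam, $|T^{\TT}(\bm k)|^2=\frac12\sin^4\theta_{\bm k}\,|u(\bm k)|^2$. Integrating over $1/L\ll k_\perp\ll1/w$ gives
\begin{equation}
\frac G\pi\|\check T^{\TT}\|^2=\frac{2G\omega^2}{L}\left(\ln\frac Lw+O(1)\right).
\end{equation}
For large $L/w$ the beam dominates the walls, and $R_g\gtrsim\Phi v^2R_0\ln(L/w)$. Since $\Lambda=2\ln(L/w)+O(1)$, eq.~\eqref{Rg} yields \eqref{sharp} whenever $\Phi v^2\le1$.

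\section{Derivation of the visibility}
\label{appE}

For two modes, eq.~\eqref{U} becomes
\begin{equation}
\mathcal U=e^{i(N\Theta_N+D\Theta_S)}\,e^{i(F_NN^2+2F_{NS}ND+F_SD^2)},
\end{equation}
where the $F$'s and $[\Theta_N,\Theta_S]$ are numbers. The constrained components only modify these linear and quadratic terms. Conditioned on $N$, the initial state is $2^{-N/2}\sum_m\binom Nm^{1/2}|m,N-m\rangle$. The operator $a_1^\dagger a_2$ raises $D=2m-N$ by two. Up to a phase independent of $m$, the gravitons and the body then contribute the factor $\langle e^{-2i\Theta_S}\rangle$. Hence
\begin{equation}
\mathcal V_N=\frac2N\bigl|\langle a_1^\dagger a_2\rangle\bigr|=\bigl|\langle e^{-2i\Theta_S}\rangle\bigr|\;\left|\frac1{2^{N-1}}\sum_{m=0}^{N-1}\binom{N-1}{m}e^{-4iF_S(2m-N+1)}\right| .
\end{equation}
The binomial sum equals $\cos^{N-1}4F_S$, which gives the first part of \eqref{vis}.

At first order in $G$, the graviton mode $\bm k$ couples to $D$ with $g^2=4\pi G|S^{\TT}(\bm k)|^2/k$. Define
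\begin{equation}
I=4\pi G\int\frac{d^3k}{(2\pi)^3}\frac{|S^{\TT}(\bm k)|^2}{k^3}.
\end{equation}
Then $|F_S-\chi^St|\le I$, and in the vacuum $-\ln\mathcal V_1=2\langle\Theta_S^2\rangle\le8I$. Conservation gives $\int S\,d^3x=0$, so $|S(\bm k)|\lesssim\omega kr_0$ for $kr_0<1$. For $kr_0>1$, the angular average of $|S(\bm k)|^2$ for ten bundles of straight segments is $O(\omega^2/kr_0)$. Thus $I=O(G\omega^2)$, uniformly in $w$ and $t$.

\end{document}
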